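\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Information Loss, Relative Entropy of Entanglement and a Sharp Logarithmic Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henderson and Vedral asked whether the relative entropy of entanglement lost in an operation on a memory is bounded by the mutual information lost. This bound is shown to fail for two qubits, and to fail by an unbounded amount in general. The largest entanglement loss compatible with an information loss $\delta$ is found to be $\delta+\ln\delta+O(1)$ for large $\delta$. For small $\delta$ it lies between constant multiples of $\delta\ln(1/\delta)$ and $\delta\ln^2(1/\delta)$. The bounds apply to a single copy and depend neither on the dimensions nor on the entanglement that remains.
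\end{abstract}

Entanglement can be destroyed by losing information about a shared state. Henderson and Vedral, \cite{HV00}, studied this with the relative entropy of entanglement, \cite{VPRK}, for two parties whose state is purified by a memory. They showed that when the memory is measured, and again when the result is erased, the entanglement falls by no more than the mutual information between the memory and the parties. They asked whether the same holds for every state and every operation on the memory. In this paper we show that it does not, and we find the inequality that replaces it. The entanglement loss can exceed the information loss by the logarithm of the latter, and, up to an additive constant, by no more.

All systems below are finite-dimensional, and logarithms are natural. The relative entropy of entanglement is
\[
E_{RE}(\rho_{A:B})=\min_{\sigma}S(\rho_{AB}\|\sigma),\qquad
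S(\rho\|\sigma)=\Tr\rho(\ln\rho-\ln\sigma),
\]
where $\sigma$ ranges over the states that are separable across the colon. It is continuous in $\rho$, \cite{DH99}. The mutual information is $I_Q(\rho_{A:B})=S(\rho_A)+S(\rho_B)-S(\rho_{AB})$.

Let Alice hold $A$, and let Bob hold $B$ together with a memory $M$. A channel from $M$ to $M'$ turns their state $\rho_{ABM}$ into $\chi_{ABM'}$. The two losses are
\begin{align*}
\Delta E&=E_{RE}(\rho_{A:(BM)})-E_{RE}(\chi_{A:(BM')}),\\
\Delta I&=I_Q(\rho_{M:(AB)})-I_Q(\chi_{M':(AB)}).
\end{align*}
The inequality proposed in \cite{HV00} is
\begin{equation}
\Delta E\le\Delta I. \label{eq:HV}
\end{equation}

Several weaker statements are known. Linden \textit{et al.}, \cite{LPSW}, proved (\ref{eq:HV}) for the erasure of an arbitrary classical record. Discarding a system of dimension $d$ lowers $E_{RE}$ by at most $2\ln d$, \cite{HHHO}. Brand\~ao, Christandl and Yard, \cite{BCY}, bounded the corresponding loss of the regularised quantity $\lim_n E_{RE}(\rho^{\otimes n})/n$ by a conditional mutual information, which implies the regularised form of (\ref{eq:HV}). The closest work on single copies is that of Berta and Tomamichel, \cite{BT}. They apply a recovery map to the closest separable state, as we shall, but the quantities they bound from above are measured relative entropies, which are smaller. To our knowledge, no general bound on $\Delta E$ in terms of $\Delta I$ alone has been given.

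We prove that, for every state and every channel on the memory,
\begin{equation}
\Delta E\le\frac{\Delta I}{a}+\ln\frac1{1-a^2}\qquad(0<a<1). \label{eq:main}
\end{equation}
The choice $a^2=\Delta I/(\Delta I+2)$, or the limit $a\to0$ if $\Delta I=0$, gives
\begin{equation}
\Delta E\le\Delta I+\ln\Bigl(1+\frac{\Delta I}{2}\Bigr)+1. \label{eq:log}
\end{equation}
To say how accurate this is, let $\Phi(\delta)$ be the supremum of $\Delta E$ over all dimensions, states and channels with $\Delta I\le\delta$. Inequality (\ref{eq:HV}) would mean $\Phi(\delta)\le\delta$. We show instead that
\begin{equation}
\delta+\ln\delta-6\le\Phi(\delta)\le\delta+\ln\delta+1\qquad(\delta\ge4), \label{eq:large}
\end{equation}
and that there are absolute constants $c,C>0$ such that, for all sufficiently small $\delta>0$,
\begin{equation}
c\,\delta\ln\frac1\delta\le\Phi(\delta)\le C\,\delta\ln^2\frac1\delta. \label{eq:small}
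\end{equation}
The upper bound in (\ref{eq:large}) follows from (\ref{eq:log}). We will prove (\ref{eq:main}), then the two lower bounds, and finally the upper bound in (\ref{eq:small}).

We begin by recalling some facts about the strip $0\le\re z\le1$. Define the probability densities
\[
\beta_x(t)=\frac{\sin\pi x}{2x(\cosh\pi t+\cos\pi x)}\quad(0<x<1),\qquad
\beta_0(t)=\frac{\pi}{2(\cosh\pi t+1)}.
\]
If $v$ is harmonic in the plane and bounded on the strip, Poisson's formula reads
\begin{equation}
v(x+iy)=\int\bigl[(1-x)\beta_{1-x}(t-y)\,v(it)+x\beta_x(t-y)\,v(1+it)\bigr]dt. \label{eq:poisson}
\end{equation}
Set $y=0$, subtract $v(0)$, divide by $x$ and let $x\to0$. Dominated convergence gives
\begin{equation}
\begin{split}
\partial_xv(0)={}&\int\beta_0(t)\,v(1+it)\,dt-v(0)\\
&+\int_0^\infty\alpha(t)\bigl[v(it)+v(-it)-2v(0)\bigr]dt,
\end{split}\label{eq:edge}
\end{equation}
where $\alpha(t)=\pi/[4\sinh^2(\pi t/2)]\le1/(\pi t^2)$. Hirschman's theorem, \cite{Hirschman}, says that (\ref{eq:poisson}) holds with ``$\le$'' for $v=\ln|g|$, if $g$ is entire and bounded on the strip. If also $g(0)=1$ and $|g(it)|\le1$, the same limit and Fatou's lemma give
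\begin{equation}
\re g'(0)\le\int\beta_0(t)\ln|g(1+it)|\,dt. \label{eq:hirsch}
\end{equation}
Applying (\ref{eq:poisson}) to $e^{i\kappa y}\sinh\kappa x$ shows that $\beta_x$ has Fourier transform $\sinh(\kappa x)/(x\sinh\kappa)$. That of $\beta_0$ is therefore $\kappa/\sinh\kappa$.

We also need the derivative $\mathcal D_\omega$ of the logarithm at a matrix $\omega>0$. In an eigenbasis of $\omega$, it multiplies the matrix element between eigenvalues $\lambda$ and $\lambda'$ by
\begin{equation}
\frac{\ln\lambda-\ln\lambda'}{\lambda-\lambda'}=\frac1{\sqrt{\lambda\lambda'}}\,\frac{\kappa}{\sinh\kappa},\qquad\kappa=\frac12\ln\frac{\lambda}{\lambda'}. \label{eq:dlog}
\end{equation}
Thus $\mathcal D_\omega$ is self-adjoint, $\mathcal D_\omega(\omega)=1$, and, as in \cite{SBT},
\begin{equation}
\mathcal D_\omega(X)=\int\beta_0(t)\,\omega^{(-1+it)/2}X\omega^{(-1-it)/2}\,dt. \label{eq:dlog2}
\end{equation}

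We now prove (\ref{eq:main}). Dilate the channel to an isometry from $M$ to $M'Z$, and write $Y=BM'$. The isometry changes neither the entanglement nor the mutual information. We may therefore regard $\rho$ as a state of $AYZ$, with $\chi=\rho_{AY}$. Let
\[
I=I(A:Z|Y)=S(\rho_{AY})+S(\rho_{YZ})-S(\rho_Y)-S(\rho_{AYZ}).
\]
By the chain rule and strong subadditivity,
\[
\Delta I=I(AB:Z|M')=I(B:Z|M')+I\ge I.
\]
It suffices to bound $\Delta E$ in terms of $I$, and by continuity we may assume that $\rho_{AYZ}$ has full rank.

Let $\sigma_{AY}$ be a closest separable state to $\chi$. It has full rank because $\chi$ does. For complex $w$ and real $s$, put
\[
K_w=\rho_Y^{-w/2}\rho_{YZ}^{w/2},\qquad
\mathcal R_s(X)=K_{1+is}^\dagger(X\otimes1_Z)K_{1+is}.
\]
Since $\Tr_ZK_{1+is}K_{1+is}^\dagger=1_Y$, each $\mathcal R_s$ is a channel from $Y$ to $YZ$. These are the rotated Petz maps, whose analysis by complex interpolation is due to \cite{Wilde}, \cite{JRSWW}, \cite{SBT}. For a probability density $\mu$, to be chosen later, the state
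\[
\tau=\int\mu(s)\,\mathcal R_s(\sigma)\,ds
\]
has full rank and is separable across $A:(YZ)$. Hence
\[
\Delta E\le\Gamma:=S(\rho\|\tau)-S(\chi\|\sigma).
\]

The new step is to interpolate in two variables, one for the separable states and one for the recovery map. Omitting identity operators, define
\[
f(p,w)=\Tr\bigl[\chi^{u/2}\sigma^{p/2}K_w\,\tau^{-p/2}\rho^{1-u/2}\bigr],\qquad u=w-p.
\]
This is a finite linear combination of functions $e^{\lambda p+\lambda'w}$ with real $\lambda,\lambda'$. It is therefore entire, and bounded when $\re p$ and $\re w$ are bounded. Differentiation gives
\begin{equation}
f(0,0)=1,\qquad\partial_pf(0,0)=\Gamma/2,\qquad\partial_wf(0,0)=-I/2. \label{eq:grad}
\end{equation}
We claim that for every real $t$,
\begin{gather}
|f(it,w)|\le1\qquad(0\le\re w\le1), \label{eq:A}\\
\int\mu(s)\,|f(1+it,1+is)|^2\,ds\le1. \label{eq:B}
\end{gather}
When $p$ and $w$ are both imaginary, $f$ is the expectation of a unitary in the state $\rho$, so $|f|\le1$. When $p=it$ and $w=1+is$, the factor $\rho^{1-u/2}$ has Hilbert--Schmidt norm one, and the Cauchy--Schwarz inequality gives
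\[
|f|^2\le\|\chi^{1/2}\sigma^{it/2}K_w\|_2^2=\Tr\mathcal R_s(\sigma^{-it/2}\chi\sigma^{it/2})=1.
\]
The three-lines theorem now yields (\ref{eq:A}). When $p=1+it$ and $w=1+is$, the number $u$ is imaginary, so $\|\rho^{(1-u)/2}\chi^{u/2}\|_2=1$. By cyclicity of the trace,
\[
|f|^2\le\|\sigma^{p/2}K_w\tau^{-p/2}\rho^{1/2}\|_2^2
=\Tr\bigl[\rho\,\tau^{-\bar p/2}\,\mathcal R_s(\sigma)\,\tau^{-p/2}\bigr].
\]
Averaging over $s$ replaces $\mathcal R_s(\sigma)$ by $\tau$, which proves (\ref{eq:B}).

The bound (\ref{eq:B}) concerns an average over $s$ at fixed $t$, so it cannot be used on the diagonal $p=w$. We use the line $p=aw$ instead. Take $\mu=\beta_0$. Apply (\ref{eq:hirsch}) to $g(w)=f(aw,w)$, and then Hirschman's theorem to $f(\,\cdot\,,1+is)$ for each $s$. By (\ref{eq:grad}) and (\ref{eq:A}),
\begin{align*}
a\Gamma-I&\le\int\beta_0(s)\ln|f(a+ias,1+is)|^2\,ds\\
&\le a\iint P(s,t)\ln|f(1+it,1+is)|^2\,ds\,dt,
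\end{align*}
where $P(s,t)=\beta_0(s)\beta_a(t-as)$. Jensen's inequality and (\ref{eq:B}) give
\[
\iint P(s,t)\ln\frac{\beta_0(s)\beta_0(t)\,|f(1+it,1+is)|^2}{P(s,t)}\,ds\,dt\le0.
\]
The marginal density of $t$ under $P$ is $\beta_0$, because its Fourier transform is
\[
\frac{a\kappa}{\sinh a\kappa}\cdot\frac{\sinh a\kappa}{a\sinh\kappa}=\frac{\kappa}{\sinh\kappa}.
\]
With $H(\beta)=-\int\beta\ln\beta$, we obtain
\begin{equation}
\Gamma-\frac Ia\le\iint P(s,t)\ln\frac{\beta_a(t-as)}{\beta_0(t)}\,ds\,dt=H(\beta_0)-H(\beta_a). \label{eq:entropy}
\end{equation}

It remains to compute these entropies. The density $\beta_0$ is logistic with scale $1/\pi$, so $H(\beta_0)=2-\ln\pi$. For $\beta_a$, substitute $e^{\pi t}=\sin\pi b/\sin\pi(a-b)$ with $0<b<a$. Then
\[
\beta_a(t)=\frac{\sin\pi b\,\sin\pi(a-b)}{a\sin\pi a},\qquad\beta_a(t)\,dt=\frac{db}{a}.
\]
Using $\ln\sin\pi b=\ln\pi b-\sum_{n\ge1}\zeta(2n)b^{2n}/n$, we find
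\begin{align*}
H(\beta_a)&=\ln(a\sin\pi a)-\frac2a\int_0^a\ln\sin\pi b\,db\\
&=2-\ln\pi-\sum_{n\ge1}\frac{2n-1}{2n+1}\,\zeta(2n)\,\frac{a^{2n}}{n}.
\end{align*}
Since $\zeta(2n)\le2n/(2n-1)$, the sum is at most $-\ln(1-a^2)$. Together with (\ref{eq:entropy}), this proves (\ref{eq:main}).

Applying (\ref{eq:log}) to $n$ copies, dividing by $n$ and letting $n\to\infty$ recovers the regularised form of (\ref{eq:HV}). The two inequalities proved in \cite{HV00} follow in turn, since regularisation does not increase $E_{RE}$ and leaves it unchanged on mixtures of pure states labelled by a classical memory.

We next show that the logarithm is needed, by proving the lower bound in (\ref{eq:large}). The system $B$ will be trivial, and the channel will be a measurement. Fix positive integers $k$ and $D$. Let $V_m$ be the symmetric subspace of $(\mathbb C^{4k+1})^{\otimes m}$. Its dimension $d_m=\binom{4k+m}{m}$ satisfies
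\begin{equation}
d_{m+1}\ge3d_m\quad(m<2k),\qquad d_{2k}\le(27/4)^{2k}\le e^{4k}. \label{eq:dims}
\end{equation}
Alice's system, a purifying system $R$ and the memory are
\[
A=\bigoplus_{j=1}^kA_j,\qquad R=\bigoplus_{n=1}^kV_n,\qquad M=\bigoplus_{m=2}^{2k}M_m,
\]
where $A_j=\mathbb C^D\otimes V_j$ and $M_m$ is the complex conjugate of $\mathbb C^D\otimes V_m$. Let $|\Omega_{jn}\rangle$ be the canonical maximally entangled state between $M_{j+n}$ and the subspace $\mathbb C^D\otimes V_{j+n}$ of $A_j\otimes V_n$. We take $\rho=\rho_{AM}$ to be the reduced state of
\[
|\Psi\rangle=\frac1k\sum_{j,n=1}^k|\Omega_{jn}\rangle.
\]

The reduction of $|\Omega_{jn}\rangle$ to $V_n$ is invariant under $U(4k+1)$, and so is maximally mixed by Schur's lemma. For a fixed orthonormal basis $|n,l\rangle$ of $V_n$ we can therefore write $|\Omega_{jn}\rangle=d_n^{-1/2}\sum_l|e_{jnl}\rangle|n,l\rangle$, with orthonormal vectors $|e_{jnl}\rangle\in A_j\otimes M_{j+n}$. Then
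\begin{equation}
\rho=\sum_{n,l}\frac1{k^2d_n}\sum_{i,j}|e_{inl}\rangle\langle e_{jnl}|. \label{eq:rho}
\end{equation}
Both $\rho_M$ and $\rho_R$ are block diagonal, with maximally mixed blocks. Writing $\langle\cdot\rangle$ for the uniform average over $j$ and $n$, we have
\begin{equation}
S(\rho_M)\le\ln2k+\langle\ln Dd_{j+n}\rangle,\qquad
S(\rho)=S(\rho_R)=\ln k+\langle\ln d_n\rangle. \label{eq:ents}
\end{equation}

Measure $M$ with the vectors
\[
|\phi,b\rangle_M=\sum_m\sqrt{d_m}\;\overline{|b\rangle|\phi\rangle^{\otimes m}},
\]
where $b=1,\dots,D$ and $\phi$ is uniformly distributed on the unit sphere. They resolve the identity: the average over the phase of $\phi$ removes the off-diagonal blocks, and Schur's lemma gives the diagonal ones. By Carath\'eodory's theorem, finitely many of them, suitably weighted, already do so. The outcome $(\phi,b)$ leaves $AR$ in a state proportional to
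\[
\Bigl(\sum_j|b\rangle|\phi\rangle^{\otimes j}\Bigr)\otimes\Bigl(\sum_n|\phi\rangle^{\otimes n}\Bigr).
\]
Alice's conditional states are thus pure. If $M'$ records the outcome, then $\chi$ is separable and $I_Q(\chi_{M':A})=S(\rho_A)$. Hence
\begin{equation}
\Delta E=E_{RE}(\rho_{A:M}),\qquad\Delta I=S(\rho_M)-S(\rho). \label{eq:losses}
\end{equation}
The number $\Delta I-\ln D$ does not depend on $D$. It is at most $4k$, by (\ref{eq:dims}), (\ref{eq:ents}) and $d_n\ge2$.

To bound $\Delta E$ from below, put
\[
P_{jn}=\sum_l|e_{jnl}\rangle\langle e_{jnl}|,\qquad t_{jn}=\frac{Dd_{j+n}}{d_n},\qquad T=\sum_{j,n}t_{jn}P_{jn}.
\]
The reduction of $|\Omega_{jn}\rangle$ to $M_{j+n}$ is maximally mixed, so $t_{jn}\Tr_AP_{jn}$ is the projector onto $M_{j+n}$. For unit vectors $\xi\in A$ and $\xi'\in M$, with components $\xi_j\in A_j$ and $\xi'_m\in M_m$, this gives
\[
\langle\xi\otimes\xi'|T|\xi\otimes\xi'\rangle\le\sum_{j,n}\|\xi_j\|^2\|\xi'_{j+n}\|^2\le1.
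\]
So $\Tr T\sigma\le1$ for every separable state $\sigma$ of $AM$.

Let $\omega$ be the operator with eigenvalue $10/(k^2Dd_{j+n})$ on the range of each $P_{jn}$, and eigenvalue $1$ on the rest of the space. By (\ref{eq:dlog}) and (\ref{eq:rho}),
\[
\mathcal D_\omega(\rho)=\frac1{10}\sum_{n,l}\sum_{i,j}\sqrt{t_{in}t_{jn}}\,
\frac{\kappa_{ijn}}{\sinh\kappa_{ijn}}\,|e_{inl}\rangle\langle e_{jnl}|,
\qquad\kappa_{ijn}=\frac12\ln\frac{d_{i+n}}{d_{j+n}}.
\]
By (\ref{eq:dims}), $|\kappa_{ijn}|\ge\frac12|i-j|\ln3$. For fixed $n$, the row sums of the symmetric matrix $\kappa_{ijn}/\sinh\kappa_{ijn}$, and hence its norm, are at most
\[
1+\frac4{\ln3}\int_0^\infty\frac{\kappa\,d\kappa}{\sinh\kappa}=1+\frac{\pi^2}{\ln3}<10.
\]
Therefore $\mathcal D_\omega(\rho)\le T$. Operator concavity of the logarithm gives $\ln\sigma\le\ln\omega+\mathcal D_\omega(\sigma)-1$. For every separable $\sigma$ of full rank, it follows that
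\begin{align*}
-\Tr\rho\ln\sigma&\ge-\Tr\rho\ln\omega-\Tr T\sigma+1\\
&\ge\ln(k^2/10)+\langle\ln Dd_{j+n}\rangle\\
&\ge S(\rho_M)+\ln(k/20).
\end{align*}
States of full rank suffice to approach the minimum defining $E_{RE}$, so (\ref{eq:losses}) gives
\begin{equation}
\Delta E\ge\Delta I+\ln(k/20). \label{eq:excess}
\end{equation}
Given $\delta\ge4$, take $k=\lfloor\delta/4\rfloor\ge\delta/8$, and the largest $D$ for which $\Delta I\le\delta$. Then $\Delta I>\delta-\ln2$, and so $\Delta E\ge\delta+\ln\delta-\ln320$. Since $\ln320<6$, this proves (\ref{eq:large}).

The same example determines the worst case for a memory of dimension $d$. We always have $\Delta I\le2\ln d$, so (\ref{eq:log}) gives $\Delta E-\Delta I\le\ln(1+\ln d)+1$. For $D=1$ the example has $\dim M\le\frac32e^{4k}$. By (\ref{eq:excess}), the largest violation of (\ref{eq:HV}) is therefore $\ln\ln d+O(1)$.

For the lower bound in (\ref{eq:small}), it is enough to take $A$ and $M$ to be qubits. Let $\epsilon>0$ be small, put $\eta=(\ln(1/\epsilon))^{-1/2}$, and define
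\[
|\psi_0\rangle=\sqrt{1-\eta^2}\,|00\rangle+\eta|11\rangle,\qquad
|\psi_1\rangle=\sqrt{1-\eta^2}\,|01\rangle+\eta|10\rangle.
\]
Let $\rho$ be their mixture with probabilities $r_0=(1+\epsilon)/2$ and $r_1=(1-\epsilon)/2$. Measuring $M$ in the basis $|0\rangle\pm|1\rangle$ leaves Alice with pure states, so (\ref{eq:losses}) holds again. As $\epsilon\to0$,
\[
\Delta I=\int_{\epsilon(1-2\eta^2)}^{\epsilon}\operatorname{artanh}x\,dx\sim2\epsilon^2\eta^2,
\qquad\Delta I\,\ln\frac1{\Delta I}\sim4\epsilon^2.
\]
By continuity, $\Delta I$ takes every sufficiently small positive value. We need only show that $E_{RE}(\rho)/\epsilon^2$ stays bounded away from zero.

Suppose instead that $E_{RE}(\rho)=o(\epsilon^2)$ along a sequence. The state $\rho$ is invariant under a simultaneous phase flip of both qubits. By convexity, a closest separable state can be taken in the form $\sigma=q_0\sigma_0+q_1\sigma_1$, with states $\sigma_0$ on the span of $|00\rangle,|11\rangle$ and $\sigma_1$ on the span of $|01\rangle,|10\rangle$. Then
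\[
S(\rho\|\sigma)=\sum_jr_j\ln\frac{r_j}{q_j}+\sum_jr_jS(\psi_j\|\sigma_j)=o(\epsilon^2).
\]
Pinsker's inequality gives $q_j=r_j+o(\epsilon)$. Let $\lambda_j$ be the smaller eigenvalue of $\sigma_j$, and $y_j$ the squared overlap of its eigenvector with $\psi_j$. The quantity $S(\psi_j\|\sigma_j)$ is at least $\lambda_j$, and at least $y_j\ln(1/\lambda_j)$. Hence $\lambda_j=o(\epsilon^2)$ and $y_j=o(\epsilon^2\eta^2)$.

Thus $\sigma_j$ is within $o(\epsilon^2)$ of the projector onto a vector $\psi_j+o(\epsilon\eta)$. Since $\epsilon=o(\eta^2)$, each of its four matrix elements equals that of $|\psi_j\rangle\langle\psi_j|$ times $1+o(\epsilon)$. A separable state has positive partial transpose, \cite{Peres}, so
\[
|\langle00|\sigma|11\rangle|^2\le\langle01|\sigma|01\rangle\langle10|\sigma|10\rangle.
\]
This forces $q_0/q_1\le1+o(\epsilon)$, whereas $q_0/q_1=1+2\epsilon+o(\epsilon)$. The contradiction proves the lower bound in (\ref{eq:small}). In particular, (\ref{eq:HV}) cannot be repaired by a constant factor.

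The question in \cite{HV00} was posed for entangled $\rho$ and $\chi$, and our states $\chi$ are separable. This makes no difference. Mix into $\rho$, with a small probability, a singlet between $B$ and two additional levels of $A$. Then $\chi$ is entangled, and both losses change arbitrarily little.

In both examples Alice's conditional states are pure, so the measurement is optimal and $\Delta I$ is the quantum discord, \cite{HV01}, \cite{OZ}. Hence $E_{RE}$ can exceed the discord by an unbounded amount and by an unbounded factor. This corrects one assertion of \cite{COF}, in the supplementary form of their Theorem 2, that $E_{RE}(\rho_{A:M})=S(\rho_M)-S(\rho_{AM})$ whenever $\rho_{AR}$ is separable. The argument there uses the discord as an upper bound on $E_{RE}$. The regularised version of their formula is not affected.

We turn finally to the upper bound in (\ref{eq:small}). For small $\delta$, inequality (\ref{eq:main}) gives only $O(\delta^{2/3})$. To improve on it, we return to the function $f$ and use the first-order condition for the optimality of $\sigma$, namely $\Tr\chi\,\mathcal D_\sigma(\sigma')\le1$ for every separable $\sigma'$. The state $\sigma'=\Tr_ZK_{is}\tau K_{is}^\dagger$ is separable, since $K_{is}$ is a unitary on Bob's side. For $p=-1+it$ and $w=is$ we have $\|\rho^{1-u/2}\|_2=1$, so $|f|^2\le\Tr[\chi\,\sigma^{p/2}\sigma'\sigma^{\bar p/2}]$. By (\ref{eq:dlog2}),
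\begin{equation}
\int\beta_0(t)\,|f(-1+it,is)|^2\,dt\le1\qquad\text{for every real }s. \label{eq:C}
\end{equation}
The remaining argument is complex analysis, based on (\ref{eq:grad}), (\ref{eq:A}), (\ref{eq:B}) and (\ref{eq:C}). We will find a slope $\gamma$ for which interpolation along $p=\gamma w$ costs only $O(\delta)$, and use (\ref{eq:C}) to show that $\gamma$ is not too small.

We write $\lesssim$ for inequality up to an absolute constant. Let $L=\ln(1/\delta)\ge8$. Allowing for the perturbation to full rank, we may assume $I\le2\delta$. This time choose
\[
\mu(s)=\Bigl(1-\frac1L\Bigr)\frac\pi2\sech^2\pi s+\frac1L\sech\pi s,
\]
and define, for $j=0,1$,
\[
h=1-f,\qquad F_j(p)=\int\mu(s)\,h(p,j+is)\,ds,\qquad\nu(t)=\re h(it,\tfrac12).
\]
By (\ref{eq:A}), $\re h(it,w)$ lies in $[0,2]$ on the strip. Poisson's formula gives
\[
\nu(t)=\frac12\int\sech(\pi s)\,\re\bigl[h(it,is)+h(it,1+is)\bigr]ds.
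\]
Consequently
\begin{equation}
\re\bigl[F_0(it)+F_1(it)\bigr]\ge\frac2L\,\nu(t),\qquad\nu(0)\lesssim\delta. \label{eq:nu}
\end{equation}
For the second inequality, apply (\ref{eq:edge}) to $v=\re h(0,\,\cdot\,)$, which has $v(0)=0$ and $\partial_xv(0)=I/2$, and use $\alpha(s)\ge\beta_0(s)\ge\frac\pi4\sech\pi s$.

We need two estimates for $\frac14\le\re w\le\frac34$:
\begin{align}
|h(x+it,w)|&\lesssim\sqrt L\,e^{\pi|\im w|/2}\cosh^4t\qquad(|x|\le\tfrac18), \label{eq:crude}\\
|h(it,w)-h(it,\tfrac12)|&\lesssim\min\{1,\;e^{\pi|\im w|}\nu(t)\}. \label{eq:harnack}
\end{align}
For (\ref{eq:crude}), consider $f(p,w)/[\cos^4p\,\cos\frac\pi2(w-\frac12)]$. By (\ref{eq:A}), (\ref{eq:B}) and (\ref{eq:C}), its $L^2$ norm over $(\im p,\im w)$ is $O(\sqrt L)$ when $(\re p,\re w)$ is $(0,0)$, $(0,1)$, $(1,1)$ or $(-1,0)$. The three-lines theorem for $L^2$-valued functions extends this bound to the parallelogram with these vertices. The mean value inequality on bidiscs of radius $1/16$ then gives (\ref{eq:crude}).

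For (\ref{eq:harnack}), recall that if $g$ is analytic with $\re g\ge0$ on the right half-plane, Schwarz's lemma gives
\[
|g(z)-g(1)|\le\frac{(1+|z|)^2}{\re z}\,\re g(1).
\]
Apply this to $h(it,\,\cdot\,)$ in the variable $z=e^{i\pi(w-1/2)}$. The bound by a constant follows from (\ref{eq:A}).

Let $\mathcal G$ consist of the following entire functions of $p$:
\begin{gather*}
g_j(p)=F_j(p)-h(p,\tfrac12)\qquad(j=0,1),\\
e^{-\pi|s|}\bigl[h(p,\tfrac12+is)-h(p,\tfrac12)\bigr]\qquad(s\in\mathbb R),\\
\tfrac12\bigl[h(p,\tfrac12)+\overline{h(-\bar p,\tfrac12)}\bigr].
\end{gather*}
The last one equals $\nu(t)$ at $p=it$. Every $g\in\mathcal G$ satisfies
\begin{equation}
|g(it)|\lesssim\nu(t)+\delta,\qquad|g(x+it)|\lesssim\sqrt L\cosh^4t\quad(|x|\le\tfrac18). \label{eq:family}
\end{equation}
This is immediate from (\ref{eq:crude}) and (\ref{eq:harnack}), except for
\[
g_j(p)=\int\mu(s)\bigl[h(p,j+is)-h(p,\tfrac12)\bigr]ds.
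\]
Here $\mu$ is analytic for $|\im s|<\frac12$, so we may move the contour to $\re w=\frac14$ for $j=0$, and to $\re w=\frac34$ for $j=1$. On the new contour the weight has modulus $\lesssim e^{-2\pi|s|}+L^{-1}e^{-\pi|s|}$. The second bound in (\ref{eq:family}) then follows from (\ref{eq:crude}). For the first, (\ref{eq:harnack}) shows that $|s|\le L$ contributes $O(\nu(t))$ and that $|s|>L$ contributes $O(\delta)$.

Now put
\[
W(t)=(1+L^2t^2)\cosh^4t,\qquad N=\max_t\frac{\nu(t)+\delta}{W(t)},\qquad\gamma=\frac1{2L}\sqrt{\frac\delta N}.
\]
The maximum exists because $\nu$ is bounded. Since $N\ge\delta$, we have $\gamma\le1/(2L)$ and $\sqrt L\le Ne^{2L}$. For $g\in\mathcal G$, apply the three-lines theorem to $g(p)/[(1\pm Lp)^2\cos^4p]$ on $0\le\pm\re p\le\frac18$. By (\ref{eq:family}), this quotient is $O(Ne^{16L|\re p|})$, so
\begin{equation}
|g(x+it)|\lesssim NW(t)\qquad(|x|\le1/L). \label{eq:thin}
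\end{equation}
The weight $W$ changes by a bounded factor over a distance $1/L$. Cauchy's estimates therefore give
\begin{equation}
|\nu'(t)|\lesssim LNW(t),\qquad|g''(p)|\lesssim L^2N=\frac{\delta}{4\gamma^2}\quad\Bigl(|p|\le\frac1{2L}\Bigr). \label{eq:cauchy}
\end{equation}
As $\nu\ge0$, Taylor's theorem and (\ref{eq:nu}) give
\[
\nu(\gamma)\le\nu(\gamma)+\nu(-\gamma)\le2\nu(0)+O(\delta)\lesssim\delta.
\]
So $g(0)$ and $g(i\gamma)$ are both $O(\delta)$, by (\ref{eq:family}), and Taylor's theorem gives $|g'(0)|\lesssim\delta/\gamma$. Using (\ref{eq:cauchy}) for $|p|\le1/(2L)$ and (\ref{eq:thin}) for larger $|p|$, we conclude that
\begin{equation}
|g(p)|\lesssim\delta\,(1+|p|/\gamma)^2\cosh^4(\im p)\qquad(|\re p|\le1/L). \label{eq:growth}
\end{equation}

We claim that
\begin{equation}
\gamma\gtrsim L^{-2}. \label{eq:gamma}
\end{equation}
To see this, apply (\ref{eq:edge}) to the harmonic function $v(p)=\re[F_1(p)+F_0(-\bar p)]$. The integral against $\beta_0$ is non-negative, by (\ref{eq:B}), (\ref{eq:C}) and the Cauchy--Schwarz inequality. The left side is $\re[g_1'(0)-g_0'(0)]=O(\delta/\gamma)$. On the imaginary axis,
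\[
v(it)=2\nu(t)+\re\bigl[g_0(it)+g_1(it)\bigr].
\]
Hence $v(0)=O(\delta)$, and by (\ref{eq:cauchy}) the range $0<t\le\gamma$ contributes $O(\delta/\gamma)$ to the last integral in (\ref{eq:edge}). Since $\int_\gamma^\infty\alpha\lesssim1/\gamma$, we obtain $\int_{|t|>\gamma}\alpha(t)v(it)\,dt\lesssim\delta/\gamma$. By (\ref{eq:nu}),
\begin{equation}
\int_{|t|>\gamma}\alpha(t)\bigl[\nu(t)+\delta\bigr]dt\lesssim\frac{L\delta}{\gamma}. \label{eq:slack}
\end{equation}

Let the maximum defining $N$ be attained at $t_0$. By (\ref{eq:cauchy}), there is an absolute constant $c_0\in(0,1)$ such that $\nu(t)+\delta\ge\frac12NW(t_0)$ for $|t-t_0|\le c_0/L$. If $\gamma\ge c_0/(2L)$, then (\ref{eq:gamma}) already holds. Otherwise a part of this interval of length at least $c_0/L$ lies in $|t|>\gamma$. Because $\alpha(t)W(t)\gtrsim L^2$ for all $t\ne0$, the left side of (\ref{eq:slack}) is then $\gtrsim LN$. So $N\lesssim\delta/\gamma$, and substituting $N=\delta/(2L\gamma)^2$ gives (\ref{eq:gamma}).

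To finish, apply (\ref{eq:edge}) to $v(z)=\re h(\gamma z/2,z/2)$. This function vanishes at $0$ and is non-negative on the imaginary axis, so (\ref{eq:grad}) gives
\[
\tfrac14(I-\gamma\Gamma)\ge\int\beta_0(t)\,v(1+it)\,dt.
\]
For $w=(1+it)/2$ and $p=\gamma w$, write
\[
h(p,w)=F_1(p)-g_1(p)+\bigl[h(p,w)-h(p,\tfrac12)\bigr].
\]
By (\ref{eq:A}) and (\ref{eq:B}), $\re F_1\ge0$ on both edges of the strip $0\le\re p\le1$, and hence throughout it. The other two terms are controlled by (\ref{eq:growth}). As $\gamma\le1/16$, we get
\[
-v(1+it)\lesssim\delta\,(1+|t|)^2e^{(\pi/2+1/8)|t|}.
\]
This is integrable against $\beta_0(t)\lesssim e^{-\pi|t|}$, so $\gamma\Gamma\lesssim\delta$. By (\ref{eq:gamma}), $\Delta E\le\Gamma\lesssim\delta L^2$, which completes the proof of (\ref{eq:small}).

The two sides of (\ref{eq:small}) differ by a factor of $\ln(1/\delta)$, and we have not determined the exact order of $\Phi$ near zero. It is also open whether $\Phi(\delta)-\delta-\ln\delta$ has a limit as $\delta\to\infty$.

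To summarise, an operation on a quantum memory can destroy more relative entropy of entanglement than mutual information. Neither a constant term nor a constant factor restores the inequality proposed by Henderson and Vedral. The information loss nevertheless controls the entanglement loss on a single copy, whatever the dimensions and however much entanglement remains. For a large information loss, the greatest possible excess is its logarithm, up to an additive constant. For a small one, the greatest possible entanglement loss is proportional to it up to logarithmic factors.

\end{document}
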